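\documentclass[a4paper,11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{computation}[theorem]{Computation}
\newtheorem{mainthm}{Theorem}
\newcommand{\ord}{\operatorname{ord}}
\newcommand{\Pyr}{\mathrm{Pyr}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\sym}[2]{\left(\frac{#1}{#2}\right)}

\title{Power values of pyramidal numbers without the modular method}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $\Pyr_m(x)=\frac16x(x+1)((m-2)x+5-m)$. Dujella, Gy\H{o}ry, Michaud-Jacobs and Pint\'er solved the equation $\Pyr_m(x)=y^n$ for $3\le m\le 50$ and $n\ge3$. We simplify the theoretical part of their proof. One lemma replaces their six-case descent. Eisenstein reciprocity and a table of sixteen residues replace the Frey curves, the level-lowering and the newform computations. Their finite machine computation with congruences and Thue equations of small degree is still needed. We quote it, and have neither simplified nor repeated it.
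\end{abstract}

\section{Introduction}

The pyramidal numbers of order $m\ge3$ are the values at positive integers of
\[ \Pyr_m(x)=\frac16\,x(x+1)((m-2)x+5-m). \]
The squares among them were determined by Dujella, Gy\H{o}ry and Pint\'er \cite{I} for $6\le m\le100$; for $m=3,4$ the answer is classical. Together with Michaud-Jacobs, they then settled the higher powers.

\begin{mainthm}[\cite{II}]\label{main}
Let $3\le m\le50$, $x\ge1$, $y\ge2$ and $n\ge3$ be integers. Then
\begin{equation}\label{eq}
\Pyr_m(x)=y^n
\end{equation}
holds if and only if $(m,x,y,n)$ is one of
\begin{gather*}
(5,57121,3107,4),\quad (7,2,2,3),\quad (15,2,2,4),\quad (17,8,6,4),\\
(26,2,3,3),\quad (31,2,2,5),\quad (50,15,30,3).
\end{gather*}
\end{mainthm}

We know of no proof other than that of \cite{II}. For odd prime exponents it reduces (\ref{eq}) to finitely many systems of binomial Thue equations, most of which a computer shows to be locally insoluble. The systems attached to the roots $x=0$ and $x=-1$ of $\Pyr_m$ cannot be removed in that way. For these, \cite{II} uses a theorem of Bartolom\'e and Mih\u{a}ilescu \cite{BM}, a theorem of Gy\H{o}ry and Pint\'er, machine solutions of Thue equations of degree up to $11$, and the modular method. In nine cases a newform survives the elimination and needs a further argument.

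We keep the cyclotomic theorem of Mih\u{a}ilescu \cite{Mi} on which \cite{BM} rests, and discard all the other tools in this list. The theorem of \cite{BM} fails to apply when a coefficient has a prime factor $q\equiv1\pmod p$, where $p$ is the exponent. We use reciprocity to show that, in our situation, such a prime does no harm. The underlying argument is Furtw\"angler's \cite{Fu}; see \cite{GQ} for a modern account, and \cite{BGMP} for earlier uses of cyclotomy on binomial Thue equations. The same cyclotomic theorem covers $m=3,4,5$ and the system attached to $x=1$, so the results of Darmon--Merel and of Bennett used in \cite{II} are not needed either.

This falls short of an independent proof of Theorem \ref{main}, because we have found no substitute for the machine computation of \cite[Section 4]{II}. It is stated below as Computation \ref{comp}. Without it we prove the following, in the terminology of Section 3. Apart from the general theorems that we cite, every step can be checked by hand.

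\begin{mainthm}\label{hand}
Suppose that (\ref{eq}) holds with $3\le m\le50$, $x\ge2$ and $n=p$ an odd prime. Then $m\ge6$, $p<26000$, and $x$ comes from a solution of the system (\ref{system}) for an admissible triple that is not special.
\end{mainthm}

Section 2 recalls the case $n=4$, where nothing is new. Section 3 carries out the descent and bounds the exponent, following the plan of \cite{II}. Section 4 states the quoted computation. Section 5 contains the new argument and the proofs of both theorems.

\section{The case $n=4$}

\begin{lemma}\label{four}
The solutions of (\ref{eq}) with $n=4$, $x\ge2$ and $3\le m\le50$ are $(m,x,y)=(5,57121,3107)$, $(15,2,2)$ and $(17,8,6)$.
\end{lemma}

\begin{proof}
We argue as in \cite[Section 2]{II}. For $m\ne5$ all square values of $\Pyr_m$ are known; see \cite{I}. The only fourth powers greater than $1$ among them are $\Pyr_{15}(2)$ and $\Pyr_{17}(8)$.

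For $m=5$ we have $x^2(x+1)=2y^4$. The right side has odd $2$-adic valuation, so $x$ is odd. Hence $x=u^2$ and $u^2+1=2v^4$ with $u,v$ positive integers. Ljunggren \cite{Lj1} proved that $(u,v)=(1,1)$ or $(239,13)$.
\end{proof}

\section{Systems of binomial Thue equations}

From now on $n=p$ is an odd prime, and $x\ge2$ satisfies (\ref{eq}). For non-zero rationals we write $u\sim v$ if $u/v$ is a $p$th power in $\mathbb{Q}$; note that $-1\sim1$. We write $H(u)$ for the larger of the numerator and denominator of a positive rational $u$.

If $m=3$ or $4$, the three linear factors of $6\Pyr_m(x)$ are $x$, $x+1$ and, respectively, $x+2$ or $2x+1$. They are pairwise coprime unless $m=3$ and $x$ is even, and then one of $x$, $x+2$ is twice an odd number. If $m=5$, then $x^2(x+1)\sim2$. Therefore:
\begin{equation}\label{small}
\begin{array}{ll}
m=3,4: & \text{the factors are } Ay_1^p,\ By_2^p,\ Cy_3^p \text{ with } ABC=6;\\[2pt]
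m=5: & x\sim1 \text{ and } x+1\sim2,\quad\text{or}\quad x^2\sim2 \text{ and } x+1\sim1.
\end{array}
\end{equation}

For $6\le m\le50$, divide $(m-2,m-5,6)$ by $\gcd(m-2,3)$ and call the result $(a,b,c)$. The equation becomes
\begin{equation}\label{abc}
x(x+1)(ax-b)=cy^p.
\end{equation}
Here $\gcd(a,b)=1$ and $a-b=c/2$, so $a+b$ is odd. Moreover, either
\begin{equation}\label{sizes}
\begin{array}{ll}
& c=6,\quad b\le44,\quad a+b\le91,\quad 3\nmid b(a+b),\\[2pt]
\text{or} & c=2,\quad b\le15,\quad a+b\le31.
\end{array}
\end{equation}

\begin{lemma}\label{val}
Let $6\le m\le 50$, let $q$ be a prime and put $\gamma=\ord_q c$. Modulo $p$, the vector $(\ord_q x,\ \ord_q(x+1),\ \ord_q(ax-b))$ is one of the following.
\begin{enumerate}
\item[(a)] $(\gamma,0,0)$, $(0,\gamma,0)$ or $(0,0,\gamma)$. If $q=2$, the third is excluded, and so is the first when $b$ is even.
\item[(b)] $(s,0,\gamma-s)$ or $(\gamma-s,0,s)$, provided that $t=\ord_q b$ is positive.
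\item[(c)] $(0,s,\gamma-s)$ or $(0,\gamma-s,s)$, provided that $t=\ord_q(a+b)$ is positive.
\end{enumerate}
In (b) and (c), either $s=t$, or $0<s<t$ and $2s\equiv\gamma\pmod p$.
\end{lemma}

\begin{proof}
The three valuations add up to $\gamma$ modulo $p$. If at most one is positive, we are in case (a). The exclusions hold because $ax-b$ is odd when $x$ is odd, and even when $x$ and $b$ are even.

Otherwise $q$ divides $ax-b$ and exactly one of $x$, $x+1$. Use the corresponding one of the identities
\[ ax-(ax-b)=b,\qquad a(x+1)-(ax-b)=a+b. \]
It shows that $t>0$, so $q\nmid a$. It also shows that the smaller of the two positive valuations, say $s$, is at most $t$, and that $s=t$ unless the two are equal.
\end{proof}

Call a triple $(A,B,C)$ of positive, $p$th power free integers \emph{admissible} if, for every prime $q$, its vector of $q$-adic valuations is congruent to one of those in Lemma \ref{val}. Each solution of (\ref{abc}) gives an admissible triple and positive integers $y_i$ with $x=Ay_1^p$, $x+1=By_2^p$ and $ax-b=Cy_3^p$. Thus
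\begin{equation}\label{system}
By_2^p-Ay_1^p=1,\qquad aAy_1^p-Cy_3^p=b.
\end{equation}
We call the triple \emph{special} if it has one of the types
\[ \text{(I)}\ \ A=1,\ B=2;\qquad \text{(II)}\ \ A=1,\ C\sim a+b;\qquad \text{(III)}\ \ B=1,\ C\sim b. \]
These correspond to the trivial solutions $x=1$, $-1$ and $0$.

To bound $p$ we use the rational case of a theorem of Laurent.

\begin{theorem}[{\cite[Corollary 2]{La}}]\label{laurent}
Let $\alpha_1,\alpha_2>1$ be multiplicatively independent rationals, let $b_1,b_2$ be positive integers, and let $L_i\ge\max\{1,\log H(\alpha_i)\}$. Then
\[ \log|b_2\log\alpha_2-b_1\log\alpha_1|\ge-25.2\,\max\Big\{10,\ \log\Big(\frac{b_1}{L_2}+\frac{b_2}{L_1}\Big)+0.38\Big\}^2L_1L_2. \]
\end{theorem}

\begin{proposition}\label{bound}
For $3\le m\le50$ we have $p<26000$.
\end{proposition}

\begin{proof}
Put $w=(x+1)/x$. Let $k=2$ if $m=5$, and $k=1$ otherwise. There are positive rationals $r,z$ with
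\[ w^k=rz^p,\qquad \log H(r)\le10.1/k. \]
Indeed, for $m\le5$ we can take $H(r)\le6$ by (\ref{small}). For $m\ge6$, Lemma \ref{val} allows $H(r)\le cb(a+b)\le24024<e^{10.1}$.

Suppose that $p>26000$. From $2^p\le\Pyr_m(x)\le50x^3$ we get $x>2^{8000}$. The number $w$ is not a perfect power. So if $r$ and $z$ were multiplicatively dependent, both would be integral powers of $w$. As $H(r)<x$, this would force $r=1$ and $p\mid k$. Hence they are independent.

The form $\Lambda=\log r+p\log z=k\log w$ satisfies $0<\Lambda<2/x$. Every positive rational $u\ne1$ has $|\log u|>1/H(u)$. Taking $u=r$ gives $|\log r|>\Lambda$, so $\log r$ and $\log z$ have opposite signs. Taking $u=z$ gives $1/H(z)<11/p$, so $h=\log H(z)>1$.

Apply Theorem \ref{laurent} to $r^{\pm1}$ and $z^{\mp1}$ with $(b_1,b_2)=(1,p)$ and $(L_1,L_2)=(10.1/k,h)$. With $M=\max\{10,\ \log(1+p/5)+0.38\}$, it yields
\[ \log(x+1)-1<-\log\Lambda\le255M^2h/k. \]
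Also $ph=\log H(w^k/r)\le k\log(x+1)+10.1$. Together these give $p<13+255M^2$. This is false if $M=10$. It is also false if $M>10$, since then $p=5e^{M-0.38}-5$.
\end{proof}

\section{The Local Method}

Modulo a prime $\ell=2kp+1$ there are only $2k+1$ distinct $p$th powers, so it is quick to test whether (\ref{system}) is soluble modulo $\ell$. For example, let $m=6$, $p=11$, $(A,B,C)=(2,3,1)$ and $\ell=23$. We need $x\equiv0,\pm2$ and $x+1\equiv0,\pm3$, so $x\equiv2$. Then $4x-1\equiv7$ is not an eleventh power.

The following finite verification was carried out in \texttt{Magma} by the authors of \cite{II}. We rely on their report of it.

\begin{computation}[{\cite[Section 4]{II}}]\label{comp}
Let $6\le m\le50$, let $p<26000$ be an odd prime, and let $(A,B,C)$ be admissible and not special. Then either (\ref{system}) is insoluble modulo a prime $2kp+1$ with $k\le150$, or $p\le7$. Solving the remaining Thue equations, of degree at most $7$, gives only
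\[ (m,x,p)=(7,2,3),\ (26,2,3),\ (31,2,5),\ (50,15,3). \]
\end{computation}

Their computation covers the range stated here. It treats all $p<10676\log(c^2b(a+b))$, and this bound is at least $10676\log12>26000$. Up to $p$th power factors, their six lists of triples are what Lemma \ref{val} gives for $\ord_2b=0,\dots,5$. In particular, their extra triples for $p=3,5,7$ are those with $q=2$ and $s=(p+1)/2<t$. (In the arXiv version, $m=43$ is missing from the values displayed under Case 2. This appears to be a misprint, since that value occurs in their Table 1.)

\section{The Cyclotomic Method}

Let $\zeta$ be a primitive $p$th root of unity, and let $Z$ be an integer with $|Z|\ge2$. Put $e=1$ if $Z\equiv1\pmod p$, and $e=0$ otherwise. Define
\[ \alpha_Z=\frac{Z-\zeta}{(1-\zeta)^e}\in\Z[\zeta],\qquad F(Z)=\mathrm{Norm}(\alpha_Z)=\frac{Z^p-1}{p^e(Z-1)}. \]
The following facts are standard. Every prime $\ell$ dividing $F(Z)$ satisfies $\ell\equiv1\pmod p$ and $\ell\nmid Z-1$. Exactly one prime ideal $\mathfrak l$ above $\ell$ divides $\alpha_Z$. It has norm $\ell$, and
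\begin{equation}\label{ord}
\ord_{\mathfrak l}\alpha_Z=\ord_\ell F(Z)=\ord_\ell(Z^p-1).
\end{equation}

\begin{theorem}[Mih\u{a}ilescu; Ljunggren]\label{NL}
Let $p<163\cdot10^6$ be an odd prime, and let $|Z|\ge2$. If $F(Z)$ is a $p$th power, then $p=3$ and $Z\in\{-2,18,-19\}$, so that
\[ Z^3-1\in\{-9,\ 17\cdot7^3,\ -20\cdot7^3\}. \]
\end{theorem}

For $p\ge5$ this is \cite[Theorem 4]{Mi}, in the form quoted at the start of \cite[Section 3]{BM}. Its class number hypotheses were verified in this range in \cite{BH}. For $p=3$ and $e=0$ it is due to Ljunggren \cite{Lj2}; the substitution $Z\mapsto-1-Z$ takes care of negative $Z$. For $p=3$ and $e=1$ it follows from Fermat's Last Theorem for cubes, since $(Z+2)^3-(Z-1)^3=27F(Z)$.

\begin{lemma}\label{easy}
We have $m\ge6$, and the triple $(A,B,C)$ is not of type \textup{(I)}.
\end{lemma}

\begin{proof}
Suppose otherwise. By (\ref{small}), or by the definition of type (I), one of the linear factors equals $u^p$ with $u\ge2$. This factor has a neighbour $N=u^p\pm1$ in which every prime $\ell\ge5$ has exponent divisible by $p$. Namely, take an adjacent factor, or take $N=2x$ if $m=4$ and $u^p=2x+1$.

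Put $Z=\mp u$, so that $|Z^p-1|=N$. By (\ref{ord}), $F(Z)$ is a $p$th power. Proposition \ref{bound} lets us apply Theorem \ref{NL}, and the condition on $N$ leaves only $p=3$, $u^p=8$, $N=9$. This is impossible in type (I), where $N=x+1\sim2$. For $m\le5$ it gives $x\in\{7,8\}$, and none of the values $84$, $140$, $196$, $120$, $204$, $288$ of $\Pyr_m(x)$ is a cube.
\end{proof}

The next lemma is what replaces the modular method. We write $\sym{\cdot}{\cdot}$ for the $p$th power residue symbol of $\mathbb{Q}(\zeta)$. A non-unit $\alpha\in\Z[\zeta]$ prime to $p$ is \emph{primary} if it is congruent to a rational integer modulo $(1-\zeta)^2$. This can always be arranged by multiplying $\alpha$ by a power of $\zeta$. Eisenstein's reciprocity law \cite[Chapter 14]{IR} states that $\sym{\alpha}{l}=\sym{l}{\alpha}$ whenever $\alpha$ is primary and $l\in\Z$ is prime to $p\alpha$.

\begin{lemma}\label{recip}
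Let $p\ge5$ and $q\le91$ be primes with $q\equiv1\pmod p$. Let $Z\ne\pm1$ be an integer prime to $6$. Suppose that $p\mid\ord_\ell(Z^p-1)$ for every prime $\ell\equiv1\pmod p$ other than $q$. Then $F(Z)$ is a $p$th power.
\end{lemma}

\begin{proof}
Suppose not, and choose $k$ so that $\alpha=\zeta^k\alpha_Z$ is primary. By (\ref{ord}), $(\alpha)=\mathfrak q^j\mathfrak a^p$, where $\mathfrak q$ has norm $q$ and $p\nmid j$.

Let $l\in\{2,3\}$. Since $Z\equiv\pm1\pmod l$, we have $Z-\zeta^{-1}\equiv\mp\zeta^{-1}(Z-\zeta)\pmod l$. Hence
\[ \overline\alpha\equiv\pm\zeta^{h}\alpha\pmod l,\qquad h=e-1-2k. \]
Complex conjugation shows that $\sym{\overline\alpha}{l}=\sym{\alpha}{l}^{-1}$. Also $\sym{-1}{l}=1$ and $\sym{\zeta}{l}=\zeta^{f(l)}$, where $f(l)=(l^{p-1}-1)/p$ is the Fermat quotient. By reciprocity,
\[ \sym{l}{\mathfrak q}^{-2j}=\sym{l}{\alpha}^{-2}=\sym{\alpha}{l}^{-2}=\zeta^{hf(l)}. \]
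The exponent $h$ is the same for $l=2$ and $l=3$, and $f(uv)\equiv f(u)+f(v)\pmod p$. It follows that $\sym{r}{\mathfrak q}=1$ for every $r\in2^{\Z}3^{\Z}$ with $r^{p-1}\equiv1\pmod{p^2}$. In other words, every such $r$ satisfies $r^{(q-1)/p}\equiv1\pmod q$. Table \ref{tab} contains all sixteen possible pairs $(p,q)$, and gives for each an $r$ that violates this.
\end{proof}

\begin{table}[ht]
\centering
\renewcommand{\arraystretch}{1.25}
\begin{tabular}{|c|c|c|c|c|}
\hline
$p$ & $r$ & modulo $p^2$ & $q$ & $r^{(q-1)/p}\bmod q$\\ \hline
$5$ & $18$ & $r^2\equiv-1$ & $11,\ 31,\ 41,\ 61,\ 71$ & $5,\ 16,\ 10,\ 58,\ 57$\\ \hline
$7$ & $18$ & $r^3\equiv1$ & $29,\ 43,\ 71$ & $25,\ 41,\ 37$\\ \hline
$11$ & $3$ & $r^5\equiv1$ & $23,\ 67,\ 89$ & $9,\ 59,\ 64$\\ \hline
$13$ & $192$ & $r^3\equiv-1$ & $53,\ 79$ & $46,\ 22$\\ \hline
$23$ & $3/2$ & $r^{11}\equiv1$ & $47$ & $14$\\ \hline
$29$ & $9/2$ & $r^{14}\equiv-1$ & $59$ & $35$\\ \hline
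$41$ & $243/2$ & $r^{20}\equiv-1$ & $83$ & $9$\\ \hline
\end{tabular}
\caption{Numbers $r$ that are $p$th powers modulo $p^2$ but not modulo $q$.}\label{tab}
\end{table}

\begin{proposition}\label{special}
The triple $(A,B,C)$ is not of type \textup{(II)} or \textup{(III)}.
\end{proposition}

\begin{proof}
Suppose that it is, and put
\[ (T,d,\lambda)=\begin{cases}\big(-(x+1),\ a+b,\ a/(a+b)\big)&\text{in type (II)},\\ \big(x,\ b,\ -a/b\big)&\text{in type (III)}.\end{cases} \]
Then $1+T$ is $-x$ or $x+1$, respectively, and $1+\lambda T=-(ax-b)/d$. So in both types
\begin{equation}\label{XW}
X^p-1=T\sim c/d,\qquad W^p-1=\lambda T
\end{equation}
for some integer $X$ and some rational $W$. As $x\ge2$, we have $|X|\ge2$. Therefore $x\ge7$, $ax-b>d$ and $|W|>1$.

\medskip
\noindent\emph{Step 1: $F(X)$ is not a $p$th power.} Otherwise Proposition \ref{bound} and Theorem \ref{NL} give $p=3$ and $T\in\{-9,\ 17\cdot7^3,\ -20\cdot7^3\}$. In type (II), $T<0$ and $\ord_2T\equiv1\pmod3$. In type (III), $T>0$ and $\ord_{17}T\equiv0$ or $-1\pmod3$. None of the three values fits.

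By (\ref{ord}) and (\ref{XW}), it follows that $d$ has a prime factor $q\equiv1\pmod p$. Since $q\ge7$, and either $d\le44$ or $d$ is odd and at most $91$, the number $d$ is cube-free. The denominator of $W^p$ divides $d$, so $W$ is an integer. As $\gcd(a,d)=1$, we get $d\mid T$. Thus $T$ is even if $d$ is even. If $d$ is odd, then $\ord_2T\equiv1\pmod p$, and again $T$ is even. Hence $X$ is odd.

\medskip
\noindent\emph{Step 2: the case $p\ge5$.} Every prime congruent to $1$ modulo $p$ is at least $11$, and $d<11^2$. So $q$ is the only such prime dividing $d$. If $3\nmid X$, then Lemma \ref{recip} with $Z=X$ contradicts Step 1.

Suppose that $3\mid X$. Then $3\nmid T$, so $c=2$ by (\ref{sizes}) and (\ref{XW}). By (\ref{sizes}) again, $d=q\in\{11,23,29,31\}$. In type (II) we have $a=(d+1)/2$, and in type (III) we have $d=11$ and $a=12$. So $a\in\{6,12,15,16\}$ has no prime factor above $5$.

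Now $W^p-1=\pm aT/d$ is even, so $W$ is odd. Also $3\nmid W$, because
\[ dW^p-d\lambda X^p=d(1-\lambda)\in\{b,\ a+b\} \]
is too small to be divisible by $3^p$. As $W^p-1\sim2a/q^2$, Lemma \ref{recip} applies to $Z=W$. This contradicts Theorem \ref{NL}.

\medskip
\noindent\emph{Step 3: the case $p=3$.} We first find an associate $\alpha$ of $\alpha_X$ and a divisor $\mu$ of $18$ in $\Z[\zeta]$ such that
\begin{equation}\label{mu}
\alpha\equiv1\pmod\mu,\qquad |\mu|>1+\sqrt d.
\end{equation}
Recall that if $3\mid Z^3-1$, then $\ord_3(Z^3-1)=1+\ord_3(Z-1)\ge2$ and $\alpha_Z=1+(Z-1)/(1-\zeta)$. Note also that $d\in\{7,13,14,19,21,31\}$ when $c=2$.
\begin{itemize}
\item Let $c=6$. Then $\ord_3T\equiv1\pmod3$, so $81\mid T$ and $54\mid X-1$. Take $\alpha=\alpha_X$ and $\mu=18$.
\item Let $c=2$ and $3\mid T$. If $d\ne21$, then $\ord_3T\equiv0\pmod3$. If $d=21$, then $\ord_3(W^3-1)=\ord_3T-1$ is congruent to $1$ modulo $3$, and so is at least $4$. In either case $27\mid T$, so $18\mid X-1$. Take $\alpha=\alpha_X$ and $\mu=18/(1-\zeta)$, for which $|\mu|>10$.
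\item Let $c=2$ and $3\nmid T$. Modulo $9$ we have $T\equiv-1$ or $-2$, and $dT\equiv\pm2$. This leaves $d=7$ with $T\equiv-1$, or $d=19$ with $T\equiv-2$. In the first case $W^3\equiv1-\lambda\pmod9$ with $1-\lambda\in\{3/7,15/7\}$, which is impossible for a cube. In the second case $X\equiv-1\pmod6$. Take $\alpha=\zeta(X-\zeta)$ and $\mu=6$.
\end{itemize}

The ring $\Z[\zeta]$ is a principal ideal domain. Let $\delta$ generate $\prod\mathfrak l^{\ord_\ell d}$, where $\mathfrak l$ runs over the prime divisors of $\alpha$ and $\ell$ is the norm of $\mathfrak l$. Then $|\delta|^2\le d$. By (\ref{ord}) and (\ref{XW}), after multiplying $\delta$ by a unit we have $\delta\alpha=\beta^3$, with $\beta\in\Z[\zeta]$ prime to $6$.

We have $\beta^3\equiv1\pmod2$. Moreover $\beta\equiv\pm\zeta^i\pmod3$ for some $i$, so $\beta^3\equiv\pm1\pmod9$. Hence $\beta^3\equiv\pm1\pmod{18}$, and (\ref{mu}) gives $\delta\equiv\pm1\pmod\mu$. Since $|\delta\mp1|\le1+\sqrt d<|\mu|$, we conclude that $\delta=\pm1$. Then $F(X)=\mathrm{Norm}(\alpha)$ is a cube, contrary to Step 1.
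\end{proof}

\begin{proof}[Proof of Theorem \ref{hand}]
Combine Lemma \ref{val}, Proposition \ref{bound}, Lemma \ref{easy} and Proposition \ref{special}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}, using Computation \ref{comp}]
The seven quadruples satisfy (\ref{eq}). Conversely, a solution with $y\ge2$ has $x\ge2$, and $n$ has a divisor $n_0$ that is either $4$ or an odd prime. Then $(m,x,y^{n/n_0},n_0)$ is also a solution. It is in the list, by Lemma \ref{four} if $n_0=4$, and by Theorem \ref{hand} and Computation \ref{comp} otherwise. None of $2,3,6,30,3107$ is a perfect power, so $n=n_0$.
\end{proof}

\end{document}
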